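\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bw}{\operatorname{bw}}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\co}[1]{\overline{#1}}

\title{Approximating Rankwidth by Merging Titanic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fomin and Korhonen proved that rankwidth can be 2-approximated in time
$2^{2^{O(k)}}n^2$. We give a short, self-contained proof of their theorem.
Its combinatorial ingredient is that every titanic set of a connectivity
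function can be assembled, within twice the branchwidth, from any partition of
it into titanic sets. Its algorithmic ingredient is one bottom-up pass over a
given decomposition that merges titanic sets by exhaustive search. There are no
refinement operations, no amortized analysis, and no tables of partial
solutions. An optional second pass gives two further results.
\begin{itemize}
\item Their 2-approximation of the branchwidth of a graph in time $2^{O(k)}n$.
\item A 2-approximation of rankwidth in time $2^{O(k)}n^2$.
\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{connectivity function} on a finite set $V$ is a symmetric submodular
function $f:2^V\to\mathbb Z_{\ge0}$ with $f(\emptyset)=0$. Following Robertson
and Seymour~\cite{RS}, a \emph{branch decomposition} of $f$ is a tree whose
leaves are the elements of $V$ and whose other nodes have degree~3. Each edge
separates the leaves into two sets, its \emph{sides}, and the common value of
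$f$ on them is the width of the edge. The \emph{width} of the decomposition is
the largest width of an edge, and the \emph{branchwidth} $\bw(f)$ is the
smallest width attainable. (If $|V|\le1$, we set $\bw(f)=0$ and there is nothing
to compute.) Fomin and Korhonen~\cite{FK} built a framework for
2-approximating branchwidth and applied it to two connectivity functions. We
reach both applications by a shorter route.

\medskip\noindent\textbf{Rankwidth.}
Let $M$ be the adjacency matrix of a graph $G$ over GF(2). The
\emph{cut-rank} $\rho(X)$ of $X\subseteq V(G)$ is the rank of the submatrix
$M[X,V(G)\setminus X]$. Oum and Seymour~\cite{OS06} showed that $\rho$ is a
connectivity function. Its branch decompositions are the \emph{rank
decompositions} of $G$, and its branchwidth is the \emph{rankwidth} $\rw(G)$.
Our main purpose is a simple proof of the main theorem of~\cite{FK}.

\begin{theorem}[Fomin and Korhonen]\label{thm:rw}
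Given an $n$-vertex graph $G$ and an integer $k\ge 0$, one can in time
$2^{2^{O(k)}}n^2$ find a rank decomposition of $G$ of width at most $2k$ or
determine that $\rw(G)>k$.
\end{theorem}

This was the first subcubic algorithm for the problem, and it settled a question
of Oum~\cite{Oum17}. The only outside fact that our proof uses is that $\rho$ is
a connectivity function.

\medskip\noindent\textbf{Branchwidth of a graph.}
The \emph{border} of $X\subseteq E(G)$ consists of the vertices that meet both
an edge in $X$ and an edge outside $X$. The size of the border is a connectivity
function on $E(G)$, whose branchwidth is denoted by $\bw(G)$. The second
application in~\cite{FK} needs a single-exponential dependence on $k$. We obtain
it in the last section, where the same argument also strengthens
Theorem~\ref{thm:rw}.

\begin{theorem}[Fomin and Korhonen]\label{thm:bw}
Given an $n$-vertex graph $G$ and an integer $k\ge0$, one can in time
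$2^{O(k)}n$ find a branch decomposition of $G$ of width at most $2k$ or
determine that $\bw(G)>k$.
\end{theorem}

\begin{theorem}\label{thm:fast}
Theorem~\ref{thm:rw} holds with running time $2^{O(k)}n^2$.
\end{theorem}

\subsection{Previous work}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Reference & Width & Time\\ \hline
Oum and Seymour \cite{OS06} & $3k+1$ & $O(8^kn^9\log n)$\\
Oum \cite{Oum08} & $3k-1$ & $O_k(n^3)$\\
Hlin\v en\'y and Oum \cite{HO} & $k$ & $O_k(n^3)$\\
Fomin and Korhonen \cite{FK} & $2k$ & $2^{2^{O(k)}}n^2$\\
Korhonen and Soko\l owski \cite{KS} & $k$ & $O_k(n^{1+o(1)})+O(m)$\\
Korhonen and Oum \cite{KO} & $k$ & $2^{O(k^2)}n^{O(1)}$\\
Section~\ref{sec:rw} & $2k$ & $2^{2^{O(k)}}n^2$\\
Section~\ref{sec:bw} & $2k$ & $2^{O(k)}n^2$\\ \hline
\end{tabular}
\caption{Some algorithms for graphs with $n$ vertices, $m$ edges, and rankwidth
at most $k$. The notation $O_k$ hides a factor depending on $k$.}
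\label{tab}
\end{table}

Table~\ref{tab} lists the main results. The proof of Theorem~\ref{thm:rw}
in~\cite{FK} has three layers. A structural theorem shows that a tripartition
optimizing four criteria improves the decomposition. An amortized analysis
bounds the cost of a sequence of improvements. A dynamic program over
representatives of embeddings finds the tripartitions. The later algorithm of
Korhonen and Soko\l owski~\cite{KS} is faster in $n$, but it rests on a fully
dynamic data structure for rank decompositions. Korhonen and Oum~\cite{KO} gave
a short exact algorithm for all connectivity functions. It makes
$2^{O(k^2)}n^6\log n$ oracle calls, so it does not give Theorem~\ref{thm:rw}.

Most of our tools are known, although we prove them all. Titanic sets go back to
Robertson and Seymour~\cite{RS}. That they can be contracted,
Lemma~\ref{lem:key}(ii), is due to Geelen, Gerards, Robertson, and
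Whittle~\cite{GGRW}, and it underlies the algorithms of~\cite{HO,KO}.
Lemma~\ref{lem:key}(iii) is from~\cite{KO}. Lemma~\ref{lem:trans} and the
partition of a set into few titanic sets are the three-part versions of
Korhonen's arguments for well-linked sets~\cite{K25a,K25b}. His downwards
well-linked decompositions are the closest precedent for our pass. From~\cite{FK}
we keep the use of iterative compression~\cite{RSV} with representatives stored
for every cut. It also follows from~\cite{FK} that $f(A)\le2\bw(f)$ for titanic
$A$. Our contribution is to strengthen this inequality to
Theorem~\ref{thm:merge}, and to observe that the stronger statement lets one
pass do all the work. The ideas borrowed in Section~\ref{sec:bw} are credited
there.

\paragraph{Organization of the paper.}
Section~\ref{sec:over} outlines the argument and Section~\ref{sec:not} fixes
notation. Theorem~\ref{thm:rw} is proved in Sections
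\ref{sec:comb}--\ref{sec:rw}. Section~\ref{sec:bw}, on which that proof does not
depend, contains the proofs of Theorems \ref{thm:bw} and~\ref{thm:fast}.

\section{Overview of the proof}\label{sec:over}

\paragraph{Combinatorial part.}
A set is titanic if it cannot be cut into three pieces of smaller $f$-value.
Cutting for as long as possible partitions any set $W$ into at most $3^{f(W)}$
titanic sets. Now let $A$ be titanic. We show that an optimal decomposition can
be rooted so that deleting $A$ from a proper subtree $Y$ never increases $f$.
Then
\[
f(Y\cap A)\le f(Y)+f(Y\setminus A)\le 2\bw(f),
\]
so the restriction of the optimal decomposition to $A$ has at most twice the
optimal width. This is the source of the factor~2.

\paragraph{Algorithmic part.}
We traverse a decomposition of width $\ell$ from the leaves to the root. For
each subtree we keep a partition of its leaves into at most $3^\ell$ titanic
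sets, each already decomposed with width at most $2k$. A node receives at most
$2\cdot3^\ell$ such sets from its children. It regroups them into at most
$3^\ell$ titanic sets and decomposes each group by trying all trees. Nothing is
ever undone, and at the root only one set is left.

\paragraph{Application to rankwidth.}
Each titanic set is represented by at most $\ell$ rows of the adjacency matrix,
so the time spent at a node depends only on $\ell$. We add the vertices one at a
time and make one pass after each addition.

\section{Notation}\label{sec:not}

Throughout, $f$ is a connectivity function on $V$. We write
$\co X=V\setminus X$ and call $f(X)$ the \emph{order} of $X$. Submodularity
applied to $X$ and $\co Y$ gives
\begin{equation}\label{eq:posi}
f(X\setminus Y)+f(Y\setminus X)\le f(X)+f(Y).
\end{equation}
In particular, both $X\setminus Y$ and $X\cup Y$ have order at most $f(X)+f(Y)$.

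A \emph{hierarchy} on a non-empty set $A\subseteq V$ is a rooted binary tree
whose leaves are the elements of $A$. We identify each node with the set of
leaves below it and call these sets the \emph{members}. The \emph{width} is the
largest order of a member, including $A$ itself, and $w(A)$ is the least width
of a hierarchy on $A$. A hierarchy on $V$ is just a branch decomposition rooted
at an edge, so $w(V)=\bw(f)$. If $H$ is a hierarchy on $A$ and
$\emptyset\ne B\subseteq A$, then the non-empty sets $X\cap B$ with $X\in H$
form a hierarchy $H|B$ on $B$. A hierarchy \emph{over} a partition of $A$ is
defined in the same way, with the parts as leaves.

For a partition $\cP$ of $V$, let $f/\cP$ be the connectivity function on $\cP$
that maps a set of parts to the order of their union. We write $f/A$ when only
the set $A$ is contracted to a single element. Deleting the leaf $A$ from a
branch decomposition of $f/A$ leaves a hierarchy on $\co A$, and this can be
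reversed. Hence $\bw(f/A)=w(\co A)$ whenever $\emptyset\neq A\ne V$.

\section{Combinatorial results}\label{sec:comb}

\begin{definition}[Titanic set]
A \emph{split} of a non-empty set $A\subseteq V$ is a partition of $A$ into at
most three sets, each of order less than $f(A)$. The set $A$ is \emph{titanic}
if it has no split.
\end{definition}

A split has at least two parts. Singletons are titanic, and so is $V$ because
$f(V)=0$. The algorithm relies on two statements, which we prove in the next two
subsections.

\begin{lemma}\label{lem:trans}
Let $\cQ$ be a partition of $A$ into titanic sets. If $A$ has a split, then it
has a split into unions of parts of $\cQ$.
\end{lemma}

\begin{theorem}\label{thm:merge}
Let $\cQ$ be a partition of a titanic set $A$ into titanic sets. Then there is a
hierarchy over $\cQ$ of width at most $2\bw(f)$.
\end{theorem}

\subsection{Proof of Lemma~\ref{lem:trans}}

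Say that a set $X$ \emph{holds} $A$ if $f(Z)\ge f(A)$ for every $Z$ with
$X\cap A\subseteq Z\subseteq A$.

\begin{lemma}\label{lem:hold}
\begin{enumerate}
\item[(a)] If $A$ is titanic and $A\subseteq X_1\cup X_2\cup X_3$, then some
$X_i$ holds $A$.
\item[(b)] If $X$ holds $A$, then $f(Y\cup A)\le f(Y)$ for every
$Y\supseteq X\cap A$, and $f(Y\setminus A)\le f(Y)$ for every $Y$ disjoint
from $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $A=Z_1\cup Z_2\cup Z_3$ with $f(Z_i)<f(A)$ for all $i$. For
$i\neq j$, inequality \eqref{eq:posi} lets us replace $Z_i$ by
$Z_i\setminus Z_j$, or $Z_j$ by $Z_j\setminus Z_i$, keeping the orders below
$f(A)$. Doing so for the three pairs gives a split of $A$, a contradiction.

(b) In the first case $f(Y\cap A)\ge f(A)$, and we apply submodularity to $Y$
and $A$. In the second case $f(A\setminus Y)\ge f(A)$, and we
apply~\eqref{eq:posi}.
\end{proof}

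\begin{proof}[Proof of Lemma~\ref{lem:trans}]
Let $A_1,A_2,A_3$ be a split of $A$, where a set may be empty. Consider the
parts $P\in\cQ$ one by one. By (a), some $A_i$ holds $P$. Add $P$ to this set
and remove it from the other two. By (b), none of the three orders increases.
Parts treated earlier are not affected.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:merge}}

\begin{lemma}\label{lem:key}
Let $A\ne V$ be titanic and let $k=\bw(f)$. Then
\begin{enumerate}
\item[(i)] $f(A)\le w(A)\le2k$,
\item[(ii)] $\bw(f/A)\le\max\{k,f(A)\}$, and
\item[(iii)] $f(A)\le k$ if $\co A$ is titanic as well.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a branch decomposition of width $k$. By Lemma~\ref{lem:hold}(a), every edge
has a side that holds $A$. Among all sides that hold $A$, let $X$ be
inclusion-minimal. Root the decomposition at the edge of $X$ to obtain a
hierarchy $H$ on $V$. We claim that
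\begin{equation}\label{eq:root}
f(Y\setminus A)\le f(Y)\le k\qquad\text{for every member }Y\ne V\text{ of }H.
\end{equation}
If $Y\subseteq\co X$, this is Lemma~\ref{lem:hold}(b). So let $Y\subseteq X$. If
$X$ is a singleton, then $Y\setminus A$ is $Y$ or $\emptyset$. Otherwise $X$ has
two children, and neither holds $A$ by minimality. These children and $\co X$
cover $A$, so $\co X$ holds $A$, and Lemma~\ref{lem:hold}(b) applies again.

By \eqref{eq:root}, every member $Y\ne V$ satisfies
$f(Y\cap A)\le f(Y)+f(Y\setminus A)\le2k$. Moreover $f(A)\le f(X\cap A)\le2k$,
because $X$ holds $A$. Thus $H|A$ has width at most $2k$, which proves (i).
Also by \eqref{eq:root}, every member of $H|\co A$ other than $\co A$ has order
at most $k$, which proves (ii). Finally, if $f(\co A)>k$, then $X\setminus A$
and $\co X\setminus A$ form a split of $\co A$, which proves (iii).
\end{proof}

Item (iii) is used only in Section~\ref{sec:bw}. Whether a set is titanic
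depends only on the orders of its subsets, so it stays titanic when a set
disjoint from it is contracted. Repeating (ii) therefore gives the following.

\begin{corollary}\label{cor:contract}
If $\bw(f)\le t$ and $\cP$ is a partition of $V$ into titanic sets of order at
most $t$, then $\bw(f/\cP)\le t$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Let $t=2\bw(f)$. By Lemma~\ref{lem:key}(i), the parts of $\cQ$ have order at
most $t$. If $A=V$, apply Corollary~\ref{cor:contract} to $f$. Otherwise
$\bw(f/\co A)=w(A)\le t$ by Lemma~\ref{lem:key}(i), and we apply the corollary
to $f/\co A$. It gives a branch decomposition of width at most $t$ whose leaves
are $\co A$ and the parts of $\cQ$. Deleting the leaf $\co A$ leaves the
required hierarchy.
\end{proof}

\section{The merging algorithm}\label{sec:alg}

The input is an integer $k$ and a hierarchy $H$ on $V$ of width at most $\ell$.
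The algorithm visits the members $W$ of $H$, children before parents. It
computes a partition $\cP_W$ of $W$ and a hierarchy on each part, as follows.

\begin{enumerate}
\item \emph{Collect.} Let $\cQ_W=\{W\}$ if $W$ is a leaf, and let
$\cQ_W=\cP_{W_1}\cup\cP_{W_2}$ if $W$ has children $W_1,W_2$. Call the sets in
$\cQ_W$ \emph{atoms}.
\item \emph{Split.} Start with $\cP_W=\{W\}$. While some part has a split into
unions of atoms, replace it by the sets of that split.
\item \emph{Merge.} For each $A\in\cP_W$, search for a hierarchy of width at
most $2k$ over the atoms in $A$. If there is none, stop and report $\bw(f)>k$.
Otherwise obtain a hierarchy on $A$ by attaching at each leaf the hierarchy
already computed for that atom. (A singleton is its own hierarchy.)
\end{enumerate}

The set $V$ has no split, so $\cP_V=\{V\}$. The algorithm returns the hierarchy
computed for $V$.

\begin{theorem}\label{thm:alg}
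The merging algorithm returns a hierarchy on $V$ of width at most $2k$ or
correctly reports that $\bw(f)>k$. Each member $W$ has at most $2\cdot3^\ell$
atoms, and processing it takes $2^{2^{O(\ell)}}$ operations and evaluations of
$f$ on unions of these atoms.
\end{theorem}

\begin{proof}
By induction, all parts of $\cP_W$ are titanic. Indeed, the atoms are titanic,
so when Step~2 ends, no part has any split by Lemma~\ref{lem:trans}. If
$\bw(f)\le k$, Theorem~\ref{thm:merge} now shows that every search in Step~3
succeeds. Every hierarchy that the algorithm builds has width at most $2k$ by
construction.

A split replaces one set by at most three sets of smaller order, so
$\sum_{A\in\cP_W}3^{f(A)}$ does not increase in Step~2. Hence
$|\cP_W|\le3^{f(W)}\le3^\ell$, and there are $N\le2\cdot3^\ell$ atoms. Each
split increases the number of parts, so there are fewer than $N$ splits. We find
splits by trying at most $3^N$ tripartitions, and hierarchies by trying
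$2^{O(N\log N)}$ binary trees. Attaching a hierarchy only sets a pointer.
\end{proof}

\section{Approximating rankwidth}\label{sec:rw}

It remains to evaluate $\rho$ on unions of atoms in time independent of $n$. We
first build the adjacency matrix $M$ in time $O(n^2)$, so that each entry can be
read in constant time.

\subsection{Spanning sets}

A set $S\subseteq X$ \emph{spans} $X$ if the rows indexed by $S$ span the row
space of $M[X,\co X]$. It is a \emph{basis} of $X$ if also $|S|=\rho(X)$.

\begin{lemma}\label{lem:span}
Suppose we have a partition of $V(G)$ and a spanning set of each part. Let $S$
be the union of these spanning sets, and let $X$ be a union of parts. Then
$\rho(X)$, a basis of $X$, and a basis of $\co X$ can be computed by Gaussian
elimination on $M[S\cap X,S\setminus X]$.
\end{lemma}

\begin{proof}
For a part $P\subseteq X$, a linear relation among the rows of $M[P,\co P]$
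remains valid on the columns $\co X\subseteq\co P$. Hence $S\cap X$ spans $X$.
Likewise $S\setminus X$ spans $\co X$. As $M$ is symmetric, this says that the
columns indexed by $S\setminus X$ span the column space of $M[X,\co X]$, so
deleting the other columns does not change the linear relations among the rows.
Thus a row basis of $M[S\cap X,S\setminus X]$ is a basis of $X$. Symmetrically,
a column basis is a basis of $\co X$.
\end{proof}

\subsection{The algorithm for rankwidth}

\begin{proof}[Proof of Theorem~\ref{thm:rw}]
Let $G_i$ be the subgraph induced by the first $i$ vertices. For $i=1,\dots,n$
we compute a hierarchy on $V(G_i)$ of width at most $2k$, storing with each
member $X$ a basis $B_X$ of $V(G_i)\setminus X$. Widths and bases refer to
$G_i$. The case $i=1$ is trivial.

Let $v$ be the next vertex. Form a hierarchy $H$ on $V(G_{i+1})$ by creating a
new root whose children are the old root and $\{v\}$. For an old member $X$, the
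matrix $M[V(G_i)\setminus X,X]$ gains only the row of $v$. So the order of $X$
is now at most $\ell=2k+1$, and $B_X\cup\{v\}$ spans its complement in
$G_{i+1}$. The new member $\{v\}$ has order at most~1. Its complement is spanned
by any one neighbor of $v$, or by $\emptyset$ if there is none. The new root has
order~0 and empty complement. All this takes time $O(\ell n)$.

Run the merging algorithm on $H$, keeping with each atom a spanning set of size
at most~$\ell$. A singleton spans itself. At a member $W$, the atoms and $\co W$
partition $V(G_{i+1})$, and we have spanning sets for all of them, of total size
$2^{O(\ell)}$. By Lemma~\ref{lem:span}, for any union $X$ of atoms we can compute
$\rho(X)$ and bases of $X$ and $\co X$ in time $2^{O(\ell)}$. This provides
\begin{itemize}
\item the evaluations required by Theorem~\ref{thm:alg},
\item bases of the parts of $\cP_W$, which have order at most $\ell$ and are
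atoms at the parent of $W$, and
\item the new set $B_X$ for each member $X$ of the hierarchies found in Step~3.
\end{itemize}
Sets are handled only through their trees and spanning sets, so the pass takes
time $2^{2^{O(k)}}n$.

If the pass reports $\rw(G_{i+1})>k$, then $\rw(G)>k$, because restricting a
rank decomposition to an induced subgraph does not increase its width. Otherwise
we proceed to the next vertex. There are $n-1$ passes in total.
\end{proof}

\section{Approximating graph branchwidth}\label{sec:bw}

In this section we remove the exhaustive searches, and so prove Theorems
\ref{thm:bw} and~\ref{thm:fast}. Say that $f$ \emph{has sketches} if sets can be
described by data, called sketches, with the following property. Given sketches
of the parts of a partition of $V$, and a set of parts with union $X$, one can
compute in polynomial time $f(X)$ and a sketch of $X$ of size $O(f(X)+1)$. By
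Lemma~\ref{lem:span}, spanning sets are sketches for cut-rank. Borders are
sketches for the branchwidth of a graph: a vertex is in the border of $X$
exactly when it is in the border of a part inside $X$ and of a part outside $X$.

\begin{theorem}\label{thm:general}
Let $f$ have sketches. Suppose we are given a hierarchy on $V$ of width at most
$\ell\ge1$, with sketches of size $O(\ell)$ of all members and their
complements. Then a hierarchy on $V$ of width at most $2\bw(f)$, with such
sketches, can be computed in time $2^{O(\ell)}|V|$.
\end{theorem}

We first treat small ground sets, counting an evaluation of the function as one
step. We use the fact that a submodular function on $N$ elements can be
minimized in $N^{O(1)}$ steps~\cite{Sch}.

\subsection{Finding splits}

The following branching algorithm is that of Korhonen and Oum~\cite{KO}.

\begin{lemma}\label{lem:test}
Let $h:2^A\to\mathbb Z_{\ge0}$ be submodular and satisfy \eqref{eq:posi}. In
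$2^{O(h(A))}|A|^{O(1)}$ steps one can find a split of $A$ with respect to $h$ or
determine that there is none.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:hold}(a), it is enough to look for three sets of value less
than $h(A)$ that cover $A$. Let $\cl(S)$ be a largest minimizer of $h$ among the
supersets of $S$. It is found by minimizing $(|A|+1)h(Z)-|Z|$ over
$Z\supseteq S$. Start with $Z_1=Z_2=Z_3=\cl(\emptyset)$. Abandon a branch if
some $h(Z_i)\ge h(A)$, and succeed if instead the three sets cover $A$.
Otherwise pick an uncovered element $x$, branch on $i$, and replace $Z_i$ by
$\cl(Z_i\cup\{x\})$. This strictly increases $h(Z_i)$, so the depth is at most
$3h(A)$.

If $S\subseteq A_i$, then $h(A_i\cap\cl(S))\ge h(\cl(S))$, so
$h(A_i\cup\cl(S))\le h(A_i)$ by submodularity. Hence, if a solution
$A_1,A_2,A_3$ exists, then along some branch there is always a solution with
$Z_i\subseteq A_i$ for all $i$. That branch is never abandoned.
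\end{proof}

\subsection{Small ground sets}

The next proof starts with a recursion in the style of~\cite{OS06} and then
applies the refinement operation of~\cite{FK}. Expressing the conditions of an
improvement by one submodular function $F$ makes improvements easy to find.

\begin{lemma}\label{lem:small}
If $|V|=N\ge2$ and $\bw(f)\le\ell$, then a branch decomposition of width at most
$2\bw(f)$ can be found in $2^{O(\ell)}N^{O(1)}$ steps.
\end{lemma}

\begin{proof}
\emph{A first decomposition.} Starting from $V$, we recursively decompose sets
$B$ with $|B|\ge2$ and $f(B)\le3\ell$. If $B$ has a split, recurse on its parts.
If there are three parts, insert the union of two of them as an intermediate
member. If $B$ has no split, then $f(B)\le2\ell$ by Lemma~\ref{lem:key}(i), and
we recurse on $\{v\}$ and $B\setminus\{v\}$ for any $v\in B$. These have orders
at most $\ell$ and $3\ell$. The result has width at most $6\ell$.

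\emph{Finding an improvement.} Let $T$ be the current decomposition, let $t$ be
its width, and let $W$ be a side of order $t$. Define
\[
F(C)=f(C)+f(C\cap W)+f(C\setminus W).
\]
This function is submodular, satisfies \eqref{eq:posi}, and has $F(V)=2t$. Each
of its three terms is at most the sum of the other two, so $F(C)<2t$ implies
that all three are less than $t$.

We claim that $V$ has a split with respect to $F$ if $t>2\bw(f)$. Let $C$ be a
side of an optimal decomposition. Submodularity and \eqref{eq:posi}, applied to
$C$ and $W$, give $F(C)+F(\co C)\le4f(C)+2t<4t$. If every side has $F<2t$, then
the two sides of any edge form a split. Otherwise let $X$ be a minimal side with
$F(X)\ge2t$. It is not a singleton, as $F(\{v\})=2f(\{v\})<2t$. So its two
children and $\co X$ form a split.

Apply Lemma~\ref{lem:test} to $F$. If there is no split, return $T$. Otherwise
$t>0$, and we have a split $C_1,C_2,C_3$, where one set may be empty.

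\emph{Uncrossing.} Root $T$ at the edge of $W$ to get a hierarchy $H$. Suppose
that a member $X\ne V$ has $f(X\cap C_i)\ge t$ and $X\not\subseteq C_i$. Let $Z$
be a largest set of minimum order subject to $X\cap C_i\subseteq Z\subseteq X$,
and move $Z$ into $C_i$. The set $C_i$ holds $Z$, and $Z$ lies within $W$ or
within $\co W$. So by Lemma~\ref{lem:hold}(b), no term of any $F(C_j)$
increases. If $Z\ne X$, then $f(Z)<f(X)\le f(X\cap C_i)$, and submodularity
gives $f(C_i\cup Z)<f(C_i)$. If $Z=X$, then the number of members meeting at
least two of the sets $C_j$ decreases. Hence after $O(tN)$ moves no such $X$
remains.

\emph{Refining.} Join the roots of the hierarchies $H|C_j$ for the non-empty
$C_j$, by an edge if there are two and through a new node if there are three.
Every edge of the resulting decomposition has a side $X\cap C_j$ with $X\in H$.
If this side has order at least $t$, then $X\notin\{V,W,\co W\}$ because
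$F(C_j)<2t$, and therefore $X\cap C_j=X$. So the new decomposition has width at
most $t$ and fewer edges of width $t$ than $T$. The process ends after
$O(\ell N)$ rounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Call a set \emph{safe} if it and its complement are titanic. Decomposing along
safe sets, and the way of finding one in Case~1 below, come
from~\cite{KO,K25a}. The first pass lets us do this on partitions of bounded
size.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume $|V|\ge2$. Run Steps 1 and~2 of the merging algorithm, using sketches to
evaluate $f$ and Lemma~\ref{lem:test} to find splits. Whenever a part of $\cP_W$
consists of at least two atoms, record them as its children. In time
$2^{O(\ell)}|V|$ we obtain a rooted tree $\mathcal T$ with root $V$ and the
singletons as leaves. Its nodes are titanic sets of order at most $\ell$, with
sketches, and every inner node has between $2$ and $2\cdot3^\ell$ children.

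The second pass is a recursion on partitions $\cP$ of $V$ with a sketch for each
part. Every part is marked either \emph{open}, and is then an inner node of
$\mathcal T$, or \emph{closed}, and is then a singleton or a safe set. A call
returns a branch decomposition of $f/\cP^*$ of width at most $2\bw(f)$, where
$\cP^*$ arises by breaking the open parts into singletons. We start with the
children of $V$. Closed parts have order at most $\bw(f)\le\ell$ by
Lemma~\ref{lem:key}(iii). Hence $\bw(f/\cP)\le\ell$ by
Corollary~\ref{cor:contract}. We use the first case that applies.

\emph{Case 1: $|\cP|>3^{2\ell+1}$.} Apply Lemma~\ref{lem:small} to $f/\cP$, and
take an edge with at least a third of the parts on each side. This is a
bipartition of order at most $2\ell$. While one of its sides has a split into
unions of parts, replace the bipartition by $(B,\co B)$, where $B$ is the set of
the split that contains the most parts. Each step lowers the order, and divides
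the number of parts on the smaller side by at most three. So we end with a
bipartition $(A,\co A)$ that has at least two parts on each side, and $A$ is
safe by Lemma~\ref{lem:trans}. Recurse twice, once with $A$ and once with
$\co A$ merged into a single closed part. Delete the leaves $A$ and $\co A$ from
the two results, and join their neighbors by an edge. This creates no new sides.

\emph{Case 2: some part is open.} Replace it by its children in $\mathcal T$.

\emph{Case 3: all parts are closed.} Now $\bw(f/\cP)\le\bw(f)$ by
Corollary~\ref{cor:contract}, and we apply Lemma~\ref{lem:small} to $f/\cP$.

Every partition has at most $3^{2\ell+1}+2\cdot3^\ell$ parts, so a call takes
time $2^{O(\ell)}$ apart from its recursive calls. Case~2 occurs at most once
for each inner node of $\mathcal T$. The number $|\cP^*|-2$ is initially
$|V|-2$. It is unchanged in Case~2, and Case~1 divides it into two positive
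summands. Thus there are $O(|V|)$ calls. Every side of the output is a union of
parts in an instance of Case~3, where we compute its sketch.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
We start as in~\cite{FK}. If $\bw(G)\le k$, then $G$ has treewidth at most
$2k+1$~\cite{RS}. Given $t$, Korhonen's algorithm~\cite{K21} in time $2^{O(t)}n$
finds a tree decomposition of width at most $2t+1$ or shows that the treewidth
exceeds $t$. So we may assume that we have a tree decomposition of width
$O(k+1)$, and in particular that $|E(G)|=O((k+1)n)$. Attach each edge of $G$ as
a leaf to a bag containing it, make the tree binary, and prune it. This gives a
hierarchy on $E(G)$ of width $O(k+1)$. Its borders are computed bottom-up, by
recording for each border vertex how many of its edges lie in the member. A set
and its complement have the same border. Apply Theorem~\ref{thm:general}, and
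report $\bw(G)>k$ if the result has width more than $2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
In the proof of Theorem~\ref{thm:rw}, replace the merging algorithm by
Theorem~\ref{thm:general}. Report $\rw(G)>k$ as soon as a result has width more
than $2k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FK} F.~V. Fomin and T.~Korhonen, \emph{Fast FPT-approximation of
branchwidth}, STOC 2022. arXiv:2111.03492.

\bibitem{GGRW} J.~F. Geelen, A.~M.~H. Gerards, N.~Robertson, and G.~P. Whittle,
\emph{On the excluded minors for the matroids of branch-width $k$}, J. Combin.
Theory Ser.~B 88 (2003).

\bibitem{HO} P.~Hlin\v en\'y and S.~Oum, \emph{Finding branch-decompositions and
rank-decompositions}, SIAM J. Comput. 38 (2008).

\bibitem{K21} T.~Korhonen, \emph{A single-exponential time 2-approximation
algorithm for treewidth}, FOCS 2021.

\bibitem{K25a} T.~Korhonen, \emph{Linear-time algorithms for $k$-edge-connected
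components, $k$-lean tree decompositions, and more}, STOC 2025.
arXiv:2411.02658.

\bibitem{K25b} T.~Korhonen, \emph{Dynamic treewidth in logarithmic time},
arXiv:2504.02790, 2025.

\bibitem{KO} T.~Korhonen and S.~Oum, \emph{Branch-width of connectivity
functions is fixed-parameter tractable}, arXiv:2601.04756, 2026.

\bibitem{KS} T.~Korhonen and M.~Soko\l owski, \emph{Almost-linear time
parameterized algorithm for rankwidth via dynamic rankwidth}, STOC 2024.
arXiv:2402.12364.

\bibitem{Oum08} S.~Oum, \emph{Approximating rank-width and clique-width
quickly}, ACM Trans. Algorithms 5 (2008).

\bibitem{Oum17} S.~Oum, \emph{Rank-width: algorithmic and structural results},
Discrete Appl. Math. 231 (2017).

\bibitem{OS06} S.~Oum and P.~Seymour, \emph{Approximating clique-width and
branch-width}, J. Combin. Theory Ser.~B 96 (2006).

\bibitem{RSV} B.~Reed, K.~Smith, and A.~Vetta, \emph{Finding odd cycle
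transversals}, Oper. Res. Lett. 32 (2004).

\bibitem{RS} N.~Robertson and P.~D. Seymour, \emph{Graph minors. X. Obstructions
to tree-decomposition}, J. Combin. Theory Ser.~B 52 (1991).

\bibitem{Sch} A.~Schrijver, \emph{A combinatorial algorithm minimizing
submodular functions in strongly polynomial time}, J. Combin. Theory Ser.~B 80
(2000).

\end{thebibliography}

\end{document}
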